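\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath}

\newcommand{\als}{\alpha_{\mathrm{s}}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\PH}{\mathrm{H}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\virt}{\mathrm{virt}}
\newcommand{\real}{\mathrm{real}}

\begin{document}

\title{Non-factorizable QCD corrections to Higgs+2jets production via
weak-boson fusion:\\ leading high-energy logarithms at N$^3$LO and to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The QCD corrections that connect the two quark lines in Higgs production via
vector-boson fusion are calculated to all orders, in the leading-logarithmic
approximation for a large rapidity separation $Y$ of the jets. So far they were
known at order $\als^2$, together with the running-coupling part of order
$\als^3$. The terms $\als^2(\als Y)^n$ are shown to be infrared finite. They are
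obtained differentially in the transverse momenta of both jets and of the Higgs
boson from one function of one complex variable, which at order $\als^3$ is a
trilogarithm. For small jet transverse momenta and $Y=5$, the new $\als^3$ term
amounts to about $90\%$ of the $\als^2$ correction and is three times as large
as the running-coupling term. At leading power the corrections cancel when the
jet momenta are integrated over.
\end{abstract}

\maketitle

\section{Introduction}

Vector-boson fusion (VBF) gives direct access to the couplings of the Higgs boson
to W and Z bosons at the LHC. It is selected by demanding two jets separated by
more than four units of rapidity, and predictions now aim at an accuracy below
one per cent~\cite{Barone}. The complete next-to-leading order (NLO) strong and
electroweak (EW) corrections were obtained by Ciccolini, Denner and
Dittmaier~\cite{CDD}. Both are of the order of $5\%$. At NLO a gluon can connect
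the two quark lines only in interference terms, which were found to be negligible.

Beyond NLO there are two classes of QCD corrections. The factorizable ones act on
each quark line separately~\cite{HVW}. They are known differentially at
NNLO~\cite{NNLO} and inclusively at N$^3$LO~\cite{N3LO}. The non-factorizable ones
start at NNLO, where Liu, Melnikov and Penin~\cite{LMP} calculated them in the
eikonal approximation and found effects of up to about $1\%$. This was followed by
phenomenological studies~\cite{DKT}, analytic expressions~\cite{Gates}, the
real-emission terms~\cite{ABM} and the first power correction~\cite{LMQ}. Work on
the exact two-loop amplitude is under way~\cite{AGM}. At N$^3$LO, the term
proportional to $\beta_0$ was obtained in Ref.~\cite{BLM}; it reduces the scale
dependence of the non-factorizable correction to below $5\%$. For cross sections
with a jet veto, leading logarithms of the veto scale have been
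resummed~\cite{FS,Becher}.

None of these calculations sums the logarithm that the VBF cuts make large, the
rapidity separation $Y$. Once the quarks have exchanged colour, gluons are
radiated over the whole interval between them, and each further order in $\als$
brings a factor $Y$. Such logarithms have been resummed for Higgs+2jets production
in gluon fusion~\cite{HEJ} and for rescattering in exclusive diffractive Higgs
production~\cite{BBKM}, but to our knowledge not for VBF.

In this paper we extend the known non-factorizable corrections in two ways. We
calculate the complete N$^3$LO term of order $\als^3Y$, virtual and real, in fully
differential form. We then sum all terms of order $\als^2(\als Y)^n$. Both results
are exact in the number of colours $N_c$. From the literature we take the
leading-logarithmic (LL) BFKL equation~\cite{BFKL} and its solution for colourless
sources~\cite{Lipatov}. Neither can be applied directly, because here the sources
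are coloured and both sit at different positions in the amplitude and in its
conjugate. We do not calculate the N$^3$LO terms without a factor $Y$, and we leave
the EW corrections of Ref.~\cite{CDD} unchanged.

\section{Details of the calculation}

We consider $q(p_1)q(p_2)\to q(p_3)q(p_4)\PH+X$ for rapidities
$y_3\gg y_\PH\gg y_4$, at leading power in $e^{y_\PH-y_3}$ and $e^{y_4-y_\PH}$.
Either quark may be an antiquark. In this limit $s$-channel diagrams and
$t$--$u$ interferences drop out. With $M$ the mass of the fusing bosons we define
\begin{equation}
Y=\ln\frac{\hat s}{M^2},\qquad \tau=\frac{N_c\als}{\pi}\,Y,\qquad
\kappa=\frac{N_c^2-1}{4N_c^2}.
\end{equation}
At LL accuracy $Y$ equals $y_3-y_4$. From now on all vectors are transverse, and we
identify them with complex numbers where convenient. The lowest-order cross
section is
\begin{equation}
\rd\sigma_{\mathrm{LO}}=\sigma_0\,B(p_3)^2B(p_4)^2\,\delta^2(p_3+p_4+p_\PH)\,\rd\Phi,
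\qquad B(p)=\frac1{p^2+M^2},
\end{equation}
where $\rd\Phi=\rd y_\PH\,\rd^2p_3\,\rd^2p_4\,\rd^2p_\PH$ and the constant $\sigma_0$
contains the couplings.

A factor $Y$ arises from each gluon whose rapidity lies between the jets. Emissions
close in rapidity to a jet, quark pairs and the running of the coupling cost a
power of $\als$ without such a factor. For the gluons in the interval, the quarks
are light-like Wilson lines at fixed transverse positions $x_1$ and
$x_2$~\cite{Balitsky}.

The weak vertex is a unit matrix in colour space and commutes with the path
ordering. Its position along the line can therefore be integrated independently of
all gluon attachments. This sets one light-cone component of the weak-boson
momentum to zero and reduces the propagator to $B$, whose Fourier transform is
$\phi(x)=K_0(M|x|)/(2\pi)$. For a Higgs boson produced at the origin, the amplitude
is thus proportional to $\phi(x_1)\phi(x_2)S(x_1,x_2)$, where $S$ is the QCD
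scattering operator of the two Wilson lines. This is the eikonal factorization used
in Ref.~\cite{LMP}, in the impact-parameter form familiar from gap
survival~\cite{Bjorken}. Summing over all gluon final states gives
\begin{equation}
\frac{\rd\sigma}{\rd\Phi}=\sigma_0\int\frac{\rd^2r}{(2\pi)^2}\,e^{ip_\PH\cdot r}
\prod_{i=1,2}\Big[\int\rd^2x_i\,\rd^2x_i'\,e^{-ip_{i+2}\cdot(x_i-x_i')}
\phi(x_i)\phi(x_i'-r)\Big]\;\overline{S'^\dagger S}.
\label{master}
\end{equation}
Primes refer to the conjugate amplitude. The bar denotes the colour-averaged
expectation value in the incoming state.

With $S=1+iT$, unitarity implies
\begin{equation}
\overline{S'^\dagger S}=1-\tfrac12\,\overline{(T-T')^\dagger(T-T')}
+i\big[\mathrm{Re}\,\overline{T}-\mathrm{Re}\,\overline{T'}
+\mathrm{Im}\,\overline{T'^\dagger T}\big].
\end{equation}
One-gluon exchange has zero colour average. At LL accuracy the colour-singlet
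amplitude $\overline T$ is imaginary and the cut ladder
$\overline{T'^\dagger T}=\kappa\als^2f(x_1,x_1';x_2,x_2')$ is real. The square
bracket is therefore of the subleading order $\als^3\tau^n$, and
\begin{equation}
\overline{S'^\dagger S}=1+\kappa\als^2\,\Omega,\qquad
\Omega=f(x_1,x_1';x_2,x_2')-\tfrac12f(x_1,x_1;x_2,x_2)-\tfrac12f(x_1',x_1';x_2',x_2').
\label{Omega}
\end{equation}
We write $\Omega=\Omega_0+\tau\Omega_1+\dots$.

At $\tau=0$ the ladder is $f=a(x_1)a'(x_1')$, with the Coulomb fields
$a(z)=-\ln|z-x_2|^2$ and $a'(z)=-\ln|z-x_2'|^2$, up to a common constant. Hence
\begin{equation}
\Omega_0=-\tfrac12\ln^2(b^2/b'^2),\qquad b=|x_1-x_2|,\qquad b'=|x_1'-x_2'|.
\label{Omega0}
\end{equation}
This is the Fourier transform of the NNLO result of Ref.~\cite{LMP}.

The dependence on $\tau$ follows from the BFKL equation, which is linear. In
position space~\cite{Balitsky,CaronHuot} it acts on a product of two arbitrary
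functions as
\begin{gather}
\partial_\tau\big[a(x_1)a'(x_1')\big]=\dot a(x_1)\,a'(x_1')+a(x_1)\,\dot a'(x_1')
+\int\frac{\rd^2z}{\pi}\,E(z)\cdot E'(z),
\label{bfkl}\\
\dot a(x_1)=-\int\frac{\rd^2z}{2\pi}\,\frac{a(x_1)-a(z)}{|z-x_1|^2},\qquad
E(z)=\frac{z-x_1}{|z-x_1|^2}\,\big[a(x_1)-a(z)\big].
\end{gather}
Here $\dot a$ describes gluon Reggeization, and $E(z)$ is the amplitude for
emitting a gluon at $z$.

\subsection{Virtual corrections}

At order $\als^3Y$, Eqs.~(\ref{Omega}) and (\ref{bfkl}) give
\begin{equation}
\Omega_1=-\big[a(x_1)-a'(x_1')\big]\big[\dot a(x_1)-\dot a'(x_1')\big]
-\int\frac{\rd^2z}{2\pi}\,|E-E'|^2 .
\label{Omega1}
\end{equation}
At large $z$ the two integrands behave as $\pm\ln^2(b^2/b'^2)/(2\pi|z|^2)$, so their
sum is integrable. To separate virtual from real terms we impose $|z|<R$ with
$R\to\infty$, and put $\ell=\ln(R^2/b^2)$ and $\ell'=\ln(R^2/b'^2)$. Only the term
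$E\cdot E'$ has a gluon in the final state. The terms $|E|^2$ and $|E'|^2$ are
three-loop contributions to the colour-singlet amplitude.

Consider the circle $|z-x_1|^2=b^2e^t$, and let $t_+=\max(t,0)$. The Fourier series
of the logarithm shows that $a(x_1)-a(z)$ has the mean $t_+$ and the mean square
$t_+^2+2\Li_2(e^{-|t|})$ on this circle. Integration over $t<\ell$ yields
\begin{equation}
\dot a(x_1)=-\frac{\ell^2}{4},\qquad
\int\frac{\rd^2z}{\pi}\,|E|^2=\frac{\ell^3}{3}+4\zeta_3 ,
\end{equation}
and therefore
\begin{equation}
\Omega_1^{\virt}=\frac{\ell^3+\ell'^3}{12}-\frac{\ell\ell'(\ell+\ell')}{4}-4\zeta_3 .
\label{virt}
\end{equation}

In Eq.~(\ref{master}) the powers of $\ell$ and $\ell'$ are averaged independently,
with the normalized weight
$e^{-ip_3\cdot x_1-ip_4\cdot x_2}\phi(x_1)\phi(x_2)/[B(p_3)B(p_4)]$. These averages
are real and are generated by
\begin{equation}
\frac{\Gamma(1-\epsilon)}{\Gamma(1+\epsilon)}
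\Big\langle\Big(\frac{Mb}{2}\Big)^{2\epsilon}\Big\rangle
=-\epsilon\int\frac{\rd^2q}{\pi}\,\frac{M^{2\epsilon}}{(q^2)^{1+\epsilon}}\,
\frac{B(p_3-q)B(p_4+q)}{B(p_3)B(p_4)}
=1+c_0\epsilon+c_1\epsilon^2+c_2\epsilon^3+\dots
\label{gen}
\end{equation}
The $c_i$ are the functions $C_1^{(i)}$ that are given in closed form in
Ref.~\cite{BLM}. With $b_0=2e^{-\gamma_E}$, the first three moments of
$\ln(M^2b^2/b_0^2)$ are $c_0$, $2c_1$ and $6c_2-4\zeta_3$. Setting $\Lambda=b_0/R$ and
$L=\ln(M^2/\Lambda^2)$, we obtain
\begin{equation}
\langle\Omega_1^{\virt}\rangle=V+\tfrac23\zeta_3,\qquad
V=-\tfrac13L^3+c_0L^2-c_0^2L+c_0c_1-c_2-4\zeta_3 .
\label{V}
\end{equation}

\subsection{Real corrections}

The real correction is $\Omega_1^{\real}=\int_{|z|<R}\rd^2z\,E\cdot E'/\pi$. To allow
for cuts, we replace the cutoff on $z$ by the cutoff $|k|>\Lambda$ on the gluon
momentum. At large $z$, $E$ is the derivative at $s=0$ of $(z^2/b^2)^s\,z/z^2$, and
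\begin{equation}
\int\rd^2z\,e^{-ik\cdot z}\,(z^2)^s\frac{z}{z^2}
=-2\pi i\,\frac{k}{k^2}\Big(\frac{4}{k^2}\Big)^s\frac{\Gamma(1+s)}{\Gamma(1-s)} .
\label{FT}
\end{equation}
For $s+s'<0$ the region $|z|>R$ contributes $-e^{s\ell+s'\ell'}/(s+s')$. The region
$|k|<\Lambda$ contributes the same expression multiplied by
$1-\frac23\zeta_3(s^3+s'^3)+\dots$. By Parseval's theorem the integrals over all $z$
and over all $k$ agree. Applying $\partial_s\partial_{s'}$ at $s=s'=0$ to the
difference of the two regions gives
\begin{equation}
\Omega_1^{\real}\big|_{|z|<R}=\Omega_1^{\real}\big|_{|k|>\Lambda}-\tfrac23\zeta_3 .
\label{shift}
\end{equation}

We now insert $a(z)=\int\rd^2q\,e^{iq\cdot(z-x_2)}/(\pi q^2)$ in $E$ and use
Eq.~(\ref{FT}) at $s=0$. The integrals over the quark positions in
Eq.~(\ref{master}) then produce the square of the vector
\begin{equation}
\mathcal A=\int\frac{\rd^2q}{\pi q^2}\left[\frac{k}{k^2}-\frac{k-q}{(k-q)^2}\right]
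B(p_3+k-q)\,B(p_4+q),
\label{A}
\end{equation}
and the integral over $r$ fixes $k=-p_3-p_4-p_\PH$. The integral (\ref{A}) converges
for $k\neq0$.

\subsection{Higher orders}

Beyond first order we regularize the infrared region by making each source
colourless, as was done for elastic quark scattering in Ref.~\cite{spect}. Quark $i$
is accompanied by a spectator antiquark at $u_i$, which has the same position in the
amplitude and in its conjugate. A gluon then couples to the difference of the
fields at $x_i$ and $u_i$. Thus $f$ is replaced by its difference in each of its four
arguments, and any term that is independent of one argument drops out.

Rearranging Eq.~(\ref{bfkl}) and suppressing $x_2,x_2'$, we have
\begin{align}
\partial_\tau f(x_1,x_1')={}&\int\frac{\rd^2z}{2\pi}\,
\frac{|x_1-x_1'|^2}{|z-x_1|^2|z-x_1'|^2}
\big[f(x_1,z)+f(z,x_1')-f(x_1,x_1')-f(z,z)\big]\nonumber\\
&+\int\frac{\rd^2z}{2\pi}\left[\frac{f(z,z)-f(x_1,z)}{|z-x_1|^2}
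+\frac{f(z,z)-f(z,x_1')}{|z-x_1'|^2}\right].
\end{align}
The second line drops out of the differences. The first line contains the
M\"obius-invariant dipole kernel~\cite{Mueller}, and it annihilates functions of $x_1$
alone or of $x_1'$ alone. We may therefore start the evolution from any function
that has the same fourfold difference as $\ln b^2\ln b'^2$. We choose
\begin{equation}
g_0(w)=\tfrac12\ln|w|^2\ln|1-w|^2,\qquad
w=\frac{(x_1-x_2')(x_1'-x_2)}{(x_1-x_2)(x_1'-x_2')},\qquad
1-w=\frac{(x_1-x_1')(x_2-x_2')}{(x_1-x_2)(x_1'-x_2')}.
\label{g0}
\end{equation}
When $g_0$ is multiplied out, the only term that involves all four points is indeed
$\ln b^2\ln b'^2$.

The evolved function $g(w,\tau)$ again depends only on $w$ and vanishes at $w=1$.
Mapping $(x_1,x_1',x_2,x_2')$ to $(w,1,\infty,0)$, we find
\begin{equation}
\partial_\tau g=\cH g,\qquad
\cH g(w)=\int\frac{\rd^2z}{2\pi}\,\frac{|1-w|^2}{|z-w|^2|z-1|^2}
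\big[g(w/z)+g(z)-g(w)\big].
\label{H}
\end{equation}
The integral converges for functions that vanish like a power at $w=1$ and grow at
most like powers of $\ln|w|$ at $0$ and $\infty$, and it preserves these properties.
All orders of $g=e^{\tau\cH}g_0$ therefore exist.

To remove the regulator we need the behaviour at $w\to0$. At each order in $\tau$,
\begin{equation}
g=\lambda_1(\tau)\ln|w|^2+\lambda_0(\tau)+O(|w|^\delta),\qquad \delta>0,\qquad
\partial_\tau\lambda_1=-\tfrac12\lambda_0 ,
\label{smallw}
\end{equation}
so that no higher power of $\ln|w|$ occurs. This holds for $g_0$ with
$\lambda_1=\lambda_0=0$, and we proceed by induction. The integral (\ref{H}) is
symmetric under $z\to w/z$, so it equals twice its part with $|z|^2>|w|$. There $w/z$
is small and $g(w/z)-g(w)\to-\lambda_1\ln|z|^2$. Up to positive powers of $|w|$,
\begin{equation}
\cH g(w)=\int_{|z|^2>|w|}\frac{\rd^2z}{\pi}\,
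\frac{g(z)-\lambda_1\ln|z|^2}{|z|^2|z-1|^2}
=-\frac{\lambda_0}{2}\ln|w|^2+\text{const},
\label{induct}
\end{equation}
which establishes Eq.~(\ref{smallw}).

Since $g$ vanishes when its first two or its last two arguments coincide, the
fourfold difference has nine terms. With $d(x,y)=g(x,u_1;y,u_2)=g(u_1,x;u_2,y)$ and
$e(x,y)=g(x,u_1;u_2,y)=g(u_1,x;y,u_2)$, it reads
\begin{align}
f\to{}&g(x_1,x_1';x_2,x_2')-g(x_1,x_1';x_2,u_2)-g(x_1,x_1';u_2,x_2')
-g(x_1,u_1;x_2,x_2')-g(u_1,x_1';x_2,x_2')\nonumber\\
&+d(x_1,x_2)+d(x_1',x_2')+e(x_1,x_2')+e(x_1',x_2).
\label{nine}
\end{align}
For $x_i'=x_i$ this reduces to $2d(x_1,x_2)+2e(x_1,x_2)$. The terms $d$ therefore
cancel identically in Eq.~(\ref{Omega}).

We now send $u_1$, $u_2$ and $u_1-u_2$ to infinity at fixed ratios. The cross ratio in
$e(x,y)$ is $(x-y)(u_1-u_2)/[(x-u_2)(u_1-y)]$ and tends to zero. By
Eq.~(\ref{smallw}),
\begin{equation}
e(x_1,x_2')+e(x_1',x_2)-e(x_1,x_2)-e(x_1',x_2')\to\lambda_1\ln|w|^2 .
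\end{equation}
The cross ratios in the second to fifth terms of Eq.~(\ref{nine}) tend to
\begin{equation}
w_1=\frac{x_1'-x_2}{x_1-x_2},\quad w_2=\frac{x_1-x_2'}{x_1'-x_2'},\quad
w_3=\frac{x_1-x_2'}{x_1-x_2},\quad w_4=\frac{x_1'-x_2}{x_1'-x_2'} .
\end{equation}
Using $w_1w_2=w_3w_4=w$, we arrive at
\begin{equation}
\boxed{\;\Omega=\hat g(w,\tau)-\sum_{i=1}^4\hat g(w_i,\tau),\qquad
\hat g=g-\lambda_1\ln|w|^2 .\;}
\label{main}
\end{equation}
The spectators have dropped out, so $\Omega$ is infrared finite at every order. For
$\hat g=g_0$, Eq.~(\ref{main}) reduces to Eq.~(\ref{Omega0}).

The first-order term $g_1=\cH g_0$ follows from the Casimir operator
$\cD=(1-w)^2\partial_w w\,\partial_w$, which commutes with $\cH$ by M\"obius
invariance. Differentiation gives $\cD g_0=-(1-w)-\frac12\ln|w|^2$. The bracket in
Eq.~(\ref{H}) vanishes for the function $\ln|w|^2$. For the function $1-w$ it equals
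$(1-z)(z-w)/z$, so that
\begin{equation}
\cH(1-w)=-|1-w|^2\int\frac{\rd^2z}{2\pi}\,\frac{1}{z(\bar z-\bar w)(\bar z-1)}
=-\tfrac12(1-w)\ln|w|^2 .
\end{equation}
Hence $\cD g_1=\frac12(1-w)\ln|w|^2$. This equation is solved by the single-valued
function
\begin{equation}
g_1=2\zeta_3-2P(w),\qquad P(w)=\mathrm{Re}\big[\Li_3(w)-\ln|w|\,\Li_2(w)\big].
\label{g1}
\end{equation}
The real single-valued solutions of the homogeneous equation are spanned by $1$ and
$\ln|w|^2$. The first is excluded by $g_1(1)=0$. The second is excluded because
$\lambda_1=O(\tau^2)$ by Eq.~(\ref{smallw}). Therefore
\begin{equation}
\boxed{\;\Omega_1=2\sum_{i=1}^4P(w_i)-2P(w)-6\zeta_3 .\;}
\label{trilog}
\end{equation}
Single-valued polylogarithms also appear in the forward BFKL Green
function~\cite{DDDP}.

We have checked Eq.~(\ref{trilog}) in two ways. First, Eq.~(\ref{induct}) gives
$g_1(0)=\int\rd^2z\,g_0(z)/(\pi|z|^2|1-z|^2)=2\zeta_3$, a value that was not used in
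deriving Eq.~(\ref{g1}). Second, for $x_1=x_1'=0$ and $\xi=x_2/x_2'$ with $|\xi|<1$,
Eq.~(\ref{Omega1}) can be integrated by Fourier series without any spectators. The
result is $4P(\xi)-4\zeta_3-\frac23\ln^3|\xi|$. It agrees with Eq.~(\ref{trilog})
because $P(1/\xi)=P(\xi)-\frac13\ln^3|\xi|$.

To sum the series we use Lipatov's solution for colourless sources~\cite{Lipatov}. In
our normalization, and up to a multiple of $\ln|w|^2$, it states that
\begin{gather}
g=\sum_{n=-\infty}^\infty\int_{-\infty}^{\infty}\frac{\rd\nu}{\pi^2}\,
m_{n\nu}\,e^{\tau\chi_{n\nu}}\,G_{n\nu}(w),\qquad
m_{n\nu}=\frac{\nu^2+n^2/4}{[\nu^2+(n-1)^2/4][\nu^2+(n+1)^2/4]},\\
G_{n\nu}=\int\rd^2\rho\;\mathcal E(x_1-\rho,x_1'-\rho)\,\mathcal E^*(x_2-\rho,x_2'-\rho)
=G_{-n,-\nu},\qquad
\mathcal E(x,x')=\Big(\frac{x-x'}{xx'}\Big)^{h}
\Big(\frac{\bar x-\bar x'}{\bar x\bar x'}\Big)^{h-n},
\end{gather}
where $h=\frac{1+n}{2}+i\nu$ and
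$\chi_{n\nu}=2\psi(1)-2\,\mathrm{Re}\,\psi\big(\frac{1+|n|}{2}+i\nu\big)$. The multiple
of $\ln|w|^2$ depends on the prescription for the double pole at $n=\pm1$, $\nu=0$,
where $G_{\pm1,0}=\pi\ln|w|^2$. It does not affect $\hat g$.

For $x_1\to x_2'$ the integrand of $G_{n\nu}$ behaves as $(-1)^n/|\rho-x_1|^2$ near
$\rho=x_1$. Thus $G_{n\nu}\simeq-(-1)^n\pi\ln|w|^2$ for $w\to0$, and subtracting this
logarithm gives
\begin{equation}
\hat g(w,\tau)=\sum_{n=-\infty}^\infty\int_{-\infty}^{\infty}\frac{\rd\nu}{\pi^2}\,
m_{n\nu}\,e^{\tau\chi_{n\nu}}\big[G_{n\nu}(w)+(-1)^n\pi\ln|w|^2\big].
\label{resum}
\end{equation}
No prescription is needed here. The sum of the brackets for $n=\pm1$ is even in $\nu$
and vanishes at $\nu=0$, which cancels the pole. With these two terms combined,
Eq.~(\ref{resum}) converges absolutely for $\tau>0$, because $|G_{n\nu}|\le G_{00}$ and
$m_{n\nu}e^{\tau\chi_{n\nu}}$ falls like $(\nu^2+n^2/4)^{-1-\tau}$.

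\section{Results}

Equations (\ref{master}), (\ref{Omega}), (\ref{main}) and (\ref{resum}) give the LL
non-factorizable correction to all orders. Its N$^3$LO term follows from
Eq.~(\ref{trilog}) or, in momentum space, from Eqs.~(\ref{V}), (\ref{shift}) and
(\ref{A}):
\begin{equation}
\boxed{\;\rd\sigma^{(3)}_{\mathrm{LL}}=\kappa\als^2\,\tau
\left[V\,\rd\sigma_{\mathrm{LO}}
+\frac{\sigma_0}{\pi}\,|\mathcal A|^2\,\theta(|k|-\Lambda)\,\rd\Phi\right]_{\Lambda\to0}.\;}
\label{n3lo}
\end{equation}
For $k\to0$ one has $|\mathcal A|^2\to B(p_3)^2B(p_4)^2[\ln(M^2/k^2)-c_0]^2/k^2$,
whose integral cancels the $\Lambda$ dependence of $V$. The gluon is uniformly
distributed in rapidity between the quarks, so any jet algorithm and any cuts can be
applied.

With a veto on central radiation above $Q_0\ll M$, the correction is the first term of
Eq.~(\ref{n3lo}) at $\Lambda=Q_0$. Its leading power $L^3$ belongs to the class of
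terms resummed in Refs.~\cite{FS,Becher}. Equation~(\ref{V}) supplies all lower powers
of $L$ at order $\als^3Y$, including the constant.

The corrections obey a sum rule. Integrating Eq.~(\ref{master}) over $p_3$ and $p_4$
sets $x_i'=x_i$, where $\Omega=0$. At leading power, the jet-inclusive distribution in
$p_\PH$ and $y_\PH$ thus receives no non-factorizable correction at any order in
$\tau$. The cancellation between small and large jet momenta that was noticed in
Ref.~\cite{LMP} is exact in this limit. It is broken by cuts on the jets and by
power corrections.

The sum rule can be tested on the NNLO coefficient at $p_\PH=0$, Eq.~(13) of
Ref.~\cite{LMP}. With $v=M^2B(p_3)$, its integral over the Born distribution is
proportional to
\begin{equation}
\int_0^1\rd v\,v^2\Big[\ln^2v+2\Li_2(1-v)-\frac{\pi^2}3-\frac{2\ln v}{v}
+\Big(\frac1v-2\Big)^2\Big]=\frac2{27}-\frac{49}{54}+\frac12+\frac13=0 .
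\end{equation}

To assess the size of the new term, we evaluate it at $p_3=p_4=0$, integrated over
$p_\PH$. The same point serves as a benchmark in Refs.~\cite{LMP,BLM}. We set $M=1$.
The four positions are now independent variables with the probability density
$\phi$. The generating function (\ref{gen}) equals
$\Gamma(2+\epsilon)\Gamma(1-\epsilon)$, so $c_0=1$ and $c_1=c_2=\zeta_2$. It follows that
\begin{equation}
\langle\Omega_0\rangle=1-\frac{\pi^2}{3},\qquad
\langle\Omega_1^{\virt}\rangle=-\frac{(L-1)^3+1+10\zeta_3}{3}.
\label{bvirt}
\end{equation}

For the real term let $r=|z|$, $s=\ln(r^2/b_0^2)-1$, $K=K_0(r)$ and $Q=rK_1(r)$. These
functions satisfy $\partial_sK=-Q/2$ and $\partial_sQ=-r^2K/2$. The probability for
$|x_i|<r$ is $1-Q$. Applying Gauss's law to the averages over $x_2$ and $x_1$ gives
$\langle E\rangle=Fz/r^2$, with
\begin{equation}
F=\int_{-\infty}^s\rd s\,(1-Q)^2=s+4K+U,\qquad U=Q^2-r^2K^2-2KQ .
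\end{equation}
Then $\langle\Omega_1^{\real}\rangle=\int_{-\infty}^{L-1}\rd s\,F^2$.

We expand the square and introduce a lower limit $s_0$. For $s_0\to-\infty$ each term
approaches a polynomial in $s_0$. The sum of these polynomials is constant, so we may
evaluate each of them at $s_0=-1$, which amounts to the boundary values $K=0$ and
$Q=1$. The term $s^2$ gives $[(L-1)^3+1]/3$. An integration by parts turns the mixed
term into the third moment of $s$ for the distribution $\rd(1-Q)^2$, whose moments
follow from
\begin{equation}
\int r^{2\epsilon}\,\rd(1-Q)^2=4^\epsilon\,\Gamma(1+\epsilon)^2
\left[2-\frac{\Gamma(1+\epsilon)\Gamma(2+\epsilon)}{\Gamma(2+2\epsilon)}\right].
\end{equation}
The integral of $K^2$ follows from its Mellin transform. The other two are reduced by
integrating the derivatives of $K^3$, $K^2Q$ and $r^{2l}K^{4-j}Q^j$. We find
\begin{align}
\int\rd s\,2s(4K+U)&=12-4\zeta_2-\tfrac{16}{3}\zeta_3, &
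\int\rd s\,K^2&=\tfrac23\zeta_3,\nonumber\\
\int\rd s\,KU&=-3\int_0^\infty\rd r\,rK^3, &
\int\rd s\,U^2&=\tfrac{10}{3}\int_0^\infty\rd r\,rK^4-1 .
\end{align}
The remaining integrals are known~\cite{BBBG}:
$\int_0^\infty\rd r\,rK^4=\frac78\zeta_3$ and
$\int_0^\infty\rd r\,rK^3=\frac34L_{-3}(2)$, where
$L_{-3}(2)=\sum_{n\ge0}[(3n+1)^{-2}-(3n+2)^{-2}]=0.781302\ldots$. Adding
Eq.~(\ref{bvirt}), we obtain
\begin{equation}
\langle\Omega_1\rangle=11-\frac{2\pi^2}{3}+\frac{59}{12}\zeta_3-18L_{-3}(2)=-3.733 .
\label{number}
\end{equation}
At this point the NNLO correction is therefore multiplied by $1+1.630\,\tau+O(\tau^2)$.

\begin{table}[h]
\begin{tabular}{|l|c|c|c|}
\hline
$Y$ & 4 & 5 & 6\\
\hline
$\tau$ & $0.45$ & $0.56$ & $0.68$\\
order $\als^2$, Ref.~\cite{LMP} [\%] & $-0.71$ & $-0.71$ & $-0.71$\\
order $\als^3\beta_0$, Ref.~\cite{BLM} [\%] & $-0.21$ & $-0.21$ & $-0.21$\\
order $\als^3Y$, Eq.~(\ref{number}) [\%] & $-0.52$ & $-0.65$ & $-0.78$\\
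\hline
\end{tabular}
\caption{Non-factorizable corrections relative to LO for $|p_3|,|p_4|\ll M$, from the
closed-form expressions with $\als=0.118$, renormalization scale $M$ and five flavours.}
\label{tab}
\end{table}

Table~\ref{tab} compares Eq.~(\ref{number}) with the known terms. For $Y=5$, which
corresponds to $\sqrt{\hat s}\approx1\,$TeV, the new term is about $90\%$ of the NNLO
correction and three times the running-coupling term. Since it contains no scale
logarithm, the small scale dependence found in Ref.~\cite{BLM} gives no indication of
its size.

These numbers have two limitations. The LL approximation does not fix the scale in
$Y$, and a shift of $Y$ by one unit changes the last row by about $20\%$. Moreover, they
refer to one partonic configuration, and the sum rule requires the opposite sign
elsewhere in phase space. A prediction for hadronic cross sections with VBF cuts
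requires a numerical integration of Eq.~(\ref{n3lo}), which we have not performed.

\section{Conclusions}

The non-factorizable QCD corrections to Higgs production via vector-boson fusion have
been extended to all orders in $\als$, at leading power and at leading-logarithmic
accuracy in the rapidity separation of the jets. They are infrared finite, are
determined by a single function of one cross ratio, and cancel in jet-inclusive Higgs
distributions. The N$^3$LO term has been given in closed form and in a form suited to
arbitrary cuts. At small jet transverse momenta and typical LHC rapidity separations
it is comparable to the NNLO term, so it should enter estimates of the non-factorizable
correction and of its uncertainty.

\end{document}
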